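\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cech}{{\v Cech}{} }
\newcommand{\inv}{\varprojlim}
\newcommand{\dir}{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cohomology and classification of pinwheel tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge, Diamond, Hunton and Sadun gave a computation of the cohomology
of the pinwheel tiling space, and found enough of the cohomology of
its variants with legs $m>n$ to tell some of them apart. In this paper
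we determine the integer cohomology of the $(m,n)$-pinwheel space for
all $m>n\ge 1$. For the classical pinwheel this corrects the published
groups in degrees two and three. We also give a new homeomorphism
invariant of substitution tiling spaces, and use it to show that no two
of the $(m,n)$-pinwheel spaces are homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

The pinwheel tiling of Conway and Radin \cite{Radin} is made of right
triangles with legs $2$ and $1$, pointing in infinitely many directions.
Ormes, Radin and Sadun \cite{ORS} observed that there is a similar
substitution for any integer legs $m>n\ge1$. Each one gives a compact
three-dimensional space $\Om_{m,n}$ of tilings. They asked which of these
spaces are homeomorphic, and showed that the set of primes dividing
$m^2+n^2$ is an invariant.

Barge, Diamond, Hunton and Sadun \cite{BDHS} approached these spaces
with a form of collaring, descended from \cite{AP} and \cite{BD}, that
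separates the contributions of tiles, edges and vertices to \Cech
cohomology. For general $(m,n)$ they identified the eigenvalues
contributed by tiles and edges, which distinguish $\Om_{8,1}$ from
$\Om_{7,4}$. For the classical pinwheel they obtained
\begin{equation}\label{old}
\begin{aligned}
\check H^2(\Om_{2,1})&=\Z[1/5]\oplus\Z[1/3]^2\oplus\Z^6\oplus\Z_2^5,\\
\check H^3(\Om_{2,1})&=\Z[1/5]\oplus\Z[1/3]^2\oplus\Z^5\oplus\Z_2 .
\end{aligned}
\end{equation}
Frettl\"oh, Whitehead and Whittaker \cite{FWW} reached the same groups
using collared tiles and the spectral sequence of \cite{BDHS}. The term
$\Z_2^5$ rests on \cite[Theorem 12]{BDHS}, whose conclusion Walton
\cite{Walton} later found to fail for the Penrose tiling. Hunton and
Walton \cite{HW} have since studied rotational tiling spaces in all
dimensions, for tilings with finitely many tile orientations.

In this paper we compute the integer cohomology of every $\Om_{m,n}$,
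with no extension problems left over (Theorem~\ref{main}). The answer
consists of the direct limit of one explicit matrix of size at most four,
a free group of explicit rank, and $2$-torsion. For the classical
pinwheel it is
\begin{equation}\label{new}
\begin{aligned}
\check H^2(\Om_{2,1})&=E\oplus\Z[1/3]\oplus\Z^6\oplus\Z_2^2,\\
\check H^3(\Om_{2,1})&=E\oplus\Z[1/3]\oplus\Z^5\oplus\Z_2,
\end{aligned}
\end{equation}
where
\begin{equation}\label{E}
E=\{(x,y)\in\Z[1/5]\times\Z[1/3] : x\equiv y \bmod 11\}.
\end{equation}
Neither group is isomorphic to its counterpart in \eqref{old}.

We then classify the spaces: $\Om_{m,n}$ and $\Om_{m',n'}$ are
homeomorphic only if $(m,n)=(m',n')$ (Theorem~\ref{classify}). A group
such as $\Z[1/N]$ remembers the primes dividing $N$ but not their
multiplicities, so we use a finer invariant. If a substitution has
linear expansion $\lambda$ and acts on $\check H^q(\Om;\Q)$ with
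determinant $\pm D$, then the multiplicity of each prime in $D$, divided
by $\log\lambda$, depends only on the space $\Om$ (Theorem~\ref{rate}).
Behind this is the idea, due to Julien \cite{Julien} in the translational
setting, that a homeomorphism distorts the radius of a patch at most
linearly.

Section 2 defines the substitutions and Section 3 lists their vertex
stars. In Section 4 we adapt the complex of \cite{BDHS} so that its
cells are nearly independent of $(m,n)$, and in Section 5 we compute the
cohomology. Section 6 treats the classical pinwheel, and Section 7
contains the invariant and the classification.

\section{Notation and Terminology}

A {\em rigid motion} is an orientation-preserving isometry of the plane,
$B_t$ is the open ball of radius $t$ about the origin, and
$\Z_n=\Z/n\Z$. Two tilings {\em agree} on a set if the same tiles meet
that set in both. They are close if they agree on a large ball after a
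small rigid motion.

Fix integers $m>n\ge1$, not necessarily coprime, and put
\begin{gather*}
\lambda=\sqrt{m^2+n^2},\qquad k=m+n,\\
\mu=\lambda^2-2(m-n),\qquad \nu=\lambda^2-2k,\qquad \kappa=k^2-4n .
\end{gather*}
Then $\mu>0$. Also $\nu=-1$ if $m=2$, and $\nu>0$ if $m\ge3$. The
prototile $R$ is the triangle with vertices $(0,0),(m,0),(m,n)$, and $L$
is its mirror image. Their acute angles are $\alpha<\beta$. Since
$\tan\alpha$ is a rational number in $(0,1)$, $\alpha/\pi$ is irrational.

To apply the substitution $\sigma$ to a tile, dilate it by $\lambda$.
Call the vertices of the large triangle $P$, $S$ and $Q$, with angles
$\alpha$, $\beta$ and $\pi/2$, and let $F$ be the foot of the altitude
from $Q$. The triangles $PFQ$ and $QFS$ are copies of the mirror image
of the tile, scaled by $m$ and $n$. Lines parallel to their legs cut each
of them into a {\em row} of $m$, respectively $n$, tiles along its
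hypotenuse and a grid of $m\times n$ rectangles. Cut each rectangle along
the diagonal that is not parallel to the row. The resulting
{\em supertile} has $k$ {\em row tiles}, of the opposite handedness to
the original tile, and $\lambda^2-k$ tiles of the same handedness. For
$(m,n)=(2,1)$ this is the Conway--Radin rule. In general it is the rule
we call the $(m,n)$-pinwheel; it has the eigenvalues $\mu$ and $\nu$
recorded in \cite[\S7]{BDHS}.

The space $\Om=\Om_{m,n}$ consists of the tilings in which each finite
patch can be moved rigidly into some $\sigma^i(R)$ or $\sigma^i(L)$.
It is called $\Om^{rot}$ in \cite{BDHS}. Rotation about the origin gives
an action of $S^1$, and $\Om^0=\Om/S^1$. The substitution maps $\Om$ onto
itself and commutes with this action.

The {\em vertices} of a tiling are the vertices of its triangles and the
points of their legs at integer distance from the ends. The {\em edges}
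are the hypotenuses (type $H$) and the unit segments of legs (type $U$).
Substitution turns a $U$-edge into one $H$-edge and an $H$-edge into
$\lambda^2$ $U$-edges. By induction tiles meet edge to edge, so there are
finitely many patches of each size up to rigid motion. An edge is
{\em mixed} if the tiles on its two sides have opposite handedness, and
{\em symmetric} otherwise.

At a vertex of a tiling $T$ the tiles have acute, right or flat angles.
Substitution cuts a right angle into two acute angles and a flat angle
into four. Hence in $\sigma T$ the vertex is surrounded by acute angles,
and by irrationality four equal $\alpha$ and four equal $\beta$. We call
these the {\em corners} of the vertex, call the directions separating
them its {\em rays}, and draw both in $T$. A ray has type $H$ if the edge
of $\sigma T$ along it has type $U$, and vice versa. This agrees with the
type of the edge of $T$ along the ray, when there is one. The types
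alternate around the vertex.

Reading the corners counterclockwise, with $a$ for $\alpha$ and $b$ for
$\beta$, gives the cyclic {\em word} of the vertex. A right angle
contributes $ab$ in $R$ and $ba$ in $L$. A flat angle contributes $aabb$
in $R$ and $bbaa$ in $L$. The word together with the types of the rays is
the {\em star} of the vertex. Substitution keeps the word and exchanges
the types. Every word has even period, so each word that occurs gives
exactly two stars, and both occur.

\section{Vertex stars}

There are ten cyclic words with four $a$'s and four $b$'s, namely
\[
\begin{array}{lll}
W_1=aaaabbbb,& W_2=aabbaabb,& W_3=aaabbabb,\\
W_4=aabbbaab,& W_5=aaabbbab,& W_6=aabbabab,\\
W_7=aababbab,& W_8=abababab,&
\end{array}
\]
and the reverses of $W_5$ and $W_6$.

\begin{lemma}\label{words}
The words $W_1,W_2,W_3$ always occur. The word $W_4$ occurs unless $n$
divides $m$ and $m\le n^2$. The word $W_5$ and its reverse occur if and
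only if $m>2n$. The word $W_6$, its reverse, and $W_7$ occur if and only
if $m\ge3$. The word $W_8$ occurs if and only if $m\ge4$.
\end{lemma}

\begin{proof}
Reflection preserves $\Om$, so the set of words is closed under reversal.
Every vertex first appears either inside a supertile or in the interior
of a dilated hypotenuse. Symmetric hypotenuses occur in the rectangles.
Mixed $U$-edges occur on the altitude, so mixed hypotenuses occur too.
It therefore suffices to examine $\sigma(L)$, alone or glued along $PS$
to another supertile.

In $\sigma(L)$ the row tiles are copies of $R$, and each of the four
angles of a rectangle reads $ba$. Walk along a leg of $PFQ$ or $QFS$,
starting at its acute vertex. The tile legs that we pass have a common
length $g\in\{m,n\}$. At an interior point at integer distance $x$, the
four corners inside this triangle read
\[
w_g(x)=\begin{cases}
aabb & x<g,\\
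baab & x=g=m,\\
abba & x=g=n,\\
baba & x>g,\ g\mid x,\\
bbaa & x>g,\ g\nmid x.
\end{cases}
\]
On $PS$, the half-word at distance $x$ from $P$ is $w_m(x)$ for $x<m^2$
and $w_n(\lambda^2-x)$ for $x\ge m^2$; the second formula is also correct
at $F$. For $m=2$ the half-word $baba$ never appears. For $m\ge3$ it
appears on $PS$ at $x=2m$. New vertices arise in four places.

(1) {\em Inside $PFQ$ or $QFS$.} Interior points of legs give $W_1$ or
$W_2$. A grid point that touches the right angle of a row tile gives
$W_6$, and such points exist exactly when $m\ge3$. A grid point between
four rectangles gives $W_8$, and these exist exactly when $m\ge4$.

(2) {\em On a mixed hypotenuse.} The word is a half-word followed by its
reverse. We get $W_1$ from $aabb$ and $bbaa$, $W_2$ from $baab$ and
$abba$, and $W_7$ from $baba$.

(3) {\em On the altitude.} The word is $w_m(x)w_n(x)$, with $0<x<mn$.

(4) {\em On a symmetric hypotenuse.} The word consists of the half-words
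of $PS$ at $x$ and at $\lambda^2-x$. For $x\le m$ these are $w_m(x)$ and
$w_n(x)$, except that the second is $bbaa$ when $x>n^2$. For
$m<x<\lambda^2-m$ each is $bbaa$ or $baba$. The remaining $x$ follow by
symmetry.

In cases (3) and (4), $x<n$ gives $W_2$ and $x=n$ gives $W_3$. For
$n<x<m$ we get $W_1$ or $W_5$, as the second half-word is $bbaa$ or
$baba$. The latter requires a multiple of $n$ strictly between $n$ and
$m$, and if there is one it occurs in (3). For $x=m$ we get $W_4$ or
$W_6$, as the second half-word is $bbaa$ or $baba$. The former happens in
(4) exactly when $n\nmid m$ or $m>n^2$, and in (3) only if $n\nmid m$.
Larger $x$ give $W_2$, the reverse of $W_6$, or $W_8$.

It remains to exclude $W_8=baba\,baba$ when $m=3$. It does not occur in
(3), as $m$ and $n$ are coprime. On $PS$, $baba$ occurs only at $x=6$
when $n=1$ and $\lambda^2=10$, and only at $x=6,9$ when $n=2$ and
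$\lambda^2=13$. So it does not occur in (4).
\end{proof}

For $m=2$ we recover the eight stars listed in \cite[\S7]{BDHS}. The same
description lets us undo the substitution.

\begin{lemma}\label{recog}
The map $\sigma:\Om\to\Om$ is a homeomorphism, and its inverse is given
by a local rule.
\end{lemma}

\begin{proof}
Call a vertex of $\sigma T$ {\em old} if it is the dilate of a vertex of
$T$, and {\em sharp} if every tile has an acute angle there. Old vertices
are sharp. In the four cases above, a new vertex has a right or flat
angle unless $n\ge2$ and it is the point $F$ of both supertiles along a
mixed hypotenuse. Its word is then $W_7$, which contains neither $aabb$
nor $bbaa$, and a hypotenuse joins it to an interior grid point of $PFQ$,
which is not sharp. If the word of an old vertex contains neither $aabb$
nor $bbaa$, then $T$ has no flat angle there. Each hypotenuse leaving it
is then a dilated $U$-edge, and ends at a sharp vertex. So the old
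vertices can be identified locally.

The row tiles are those whose hypotenuse joins two old vertices. A row
continues past an acute angle of a row tile exactly when the tile across
the leg at that angle is not a row tile. This identifies the rows. Each
supertile has one row of length $m$, and is determined by it.
\end{proof}

\section{The modified complex}

We use the vertex polygons, edge flaps and tile cells of \cite{BDHS},
with one change. A vertex is labeled by its star rather than by the tiles
that meet it, so that the passage to the eventual range is built into the
complex.

Fix a small $\epsilon>0$ and a tiling $T$. In each corner, mark the point
at distance $\epsilon$ from both of its rays. Join the marked points of
adjacent corners by a segment, called a {\em crossing}. The eight
crossings at a vertex bound a {\em vertex polygon}. On each side of each
edge, join the marked points at the two ends by a segment, called a
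{\em side}. Two sides and two crossings bound an {\em edge flap}. What is
left of a tile is a {\em tile cell}.

Each cell of this decomposition has a {\em label}, which is a figure in
the plane with its ray types marked. A marked point is labeled by its
corner, and a crossing by its two corners. A side is labeled by its edge
and the corners at its two ends, and a flap by its edge and four corners.
A vertex polygon is labeled by its star, and a tile cell by its tile. The
label of a cell determines the labels of its faces. Identify two tilings
if the open cells containing the origin have the same label in the same
position, and let $\pi:\Om\to X$ be the quotient map.

The space $X^0=X/S^1$ is a finite $2$-complex. Let $\Gamma$ be its
$1$-skeleton. Labels of $0$-cells and $1$-cells have no rotational
symmetry, so the part of $X$ over $\Gamma$ is $\Gamma\times S^1$. For each
kind of $2$-cell $f$, let $o(f)$ be the order of its group of rotations.
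This is $2$ for symmetric flaps and for $W_2$, $4$ for $W_8$, and $1$
otherwise. Then $X$ is obtained from $\Gamma\times S^1$ by attaching
solid tori $(f\times S^1)/\Z_{o(f)}$, with meridian discs $f$. The
$2$-cells of $X^0$ are the quotients $f/\Z_{o(f)}$.

\begin{theorem}\label{limit}
There is an even integer $j>0$ such that, for all small $\epsilon$,
$\sigma^j$ induces an $S^1$-equivariant map $s:X\to X$. Moreover
$\Om\cong\inv(X,s)$ and $\Om^0\cong\inv(X^0,s)$.
\end{theorem}

\begin{proof}
There is a constant $C>1$, independent of $\epsilon$, such that
\begin{enumerate}
\item[(i)] if $T$ and $T'$ agree on $B_{C\epsilon}$, then $\pi(T)=\pi(T')$;
\item[(ii)] if $\pi(T)=\pi(T')$, then $\sigma T$ and $\sigma T'$ agree on
$B_{\epsilon/C}$.
\end{enumerate}
The first holds because the label of a cell depends only on the tiles
within a fixed multiple of $\epsilon$ of any one of its points. For the
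second, note that a corner determines the tile of $\sigma T$ that fills
it, a side of type $U$ determines a row tile of $\sigma T$, and a side of
type $H$ determines a tile of $T$. So the label of any closed cell
determines a patch of $\sigma T$ containing the dilated cell in its
interior, at distance at least a fixed multiple of $\epsilon$ from its
boundary.

Take $j$ even with $\lambda^{j-1}\ge C^2$. By (i) and (ii), $\sigma^j$
descends to $X$. The map $T\mapsto(\pi\sigma^{-ij}T)_{i\ge0}$ into
$\inv(X,s)$ is continuous and equivariant. It is injective by (ii), and
surjective by compactness, since each coordinate is surjective.
\end{proof}

Each open tile, open edge or vertex of $\sigma^jT$ lies in the dilate of
exactly one open tile, open edge or vertex of $T$, its {\em parent}. With
$j$ fixed, we take $\epsilon$ so small that the center of each $2$-cell
of $\sigma^jT$ lies in the interior of the dilated $2$-cell of its parent.

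\section{Homology and cohomology}

\subsection{Boundary maps}

Write $\bar a=b$, $\bar b=a$, $\bar H=U$ and $\bar U=H$. The graph
$\Gamma$ has four vertices $(x,\tau)$, where $x$ is the letter of a
corner and $\tau$ is the type of the ray that follows it. It has eight
crossings $\tau_{xx'}$, running counterclockwise across a ray of type
$\tau$ from $(x,\tau)$ to $(x',\bar\tau)$. It has four sides $\tau_x$,
running with the tile on the left from $(x,\bar\tau)$ to $(\bar x,\tau)$.
The sides of $R$ are $U_a$ and $H_b$, and those of $L$ are $U_b$ and
$H_a$. The group $\cZ=H_1(\Gamma)$ is free on the nine cycles
\begin{gather*}
u=H_{aa}+U_{aa},\qquad v=H_{ab}+U_{ba},\qquad
y=H_{aa}+U_{ab}+H_{bb}+U_{ba},\\
d^\tau=\tau_{ab}+\tau_{ba}-\tau_{aa}-\tau_{bb},\qquad
c^\tau_x=\tau_{\bar xx}+\tau_x,
\end{gather*}
as one sees by collapsing the tree $H_{aa}\cup U_{ab}\cup H_{bb}$.

The boundary of the tile cell $R$ consists of $k$ sides $U_a$, one side
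$H_b$ and, traversed backwards, the crossing $H_{ab}$ at the right angle
and the path $H_{aa}+U_{ab}+H_{bb}$ at each of the $k-2$ flat angles. For
$L$, exchange $a$ and $b$. For each type $\tau$ there are one mixed flap
and two symmetric flaps. Since $H_{ba}+U_{ab}=y-v+d^H$, we obtain
\begin{equation}\label{bdy}
\begin{aligned}
\partial R&=k\,c^U_a+c^H_b-2v-(k-2)y,\\
\partial L&=k\,c^U_b+c^H_a-2(y-v+d^H)-(k-2)y,\\
\partial(\text{mixed flap})&=d^\tau-c^\tau_a-c^\tau_b,\\
\partial(\text{symmetric flap})&=-2c^\tau_a\ \text{ or }\ -2c^\tau_b .
\end{aligned}
\end{equation}

Let $\cV\subset\cZ$ be spanned by the $\partial f$, and $\cV^0$ by the
$\partial f/o(f)$, where $f$ runs over the vertex polygons.

\begin{lemma}\label{vertexrel}
The group $\cV$ has basis $d^H,d^U,2y$ if $m=2$, and basis
$d^H,d^U,2y,2v-y$ if $m\ge3$. The group $\cV^0$ is $\cV+\Z y$ if
$m\le3$, and $\cV+\Z y+\Z v$ if $m\ge4$.
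\end{lemma}

\begin{proof}
The two stars with word $W_1$ and the two with word $W_2$ have boundaries
\begin{align*}
&2(\tau_{aa}+\tau_{bb})+\bar\tau_{aa}+\bar\tau_{bb}+\bar\tau_{ab}
+\bar\tau_{ba}\qquad\text{and}\\
&2(\tau_{aa}+\tau_{bb}+\bar\tau_{ab}+\bar\tau_{ba}).
\end{align*}
These span $d^H$, $d^U$ and $2y$. Modulo $d^H$ and $d^U$, write the
boundary of any vertex polygon as $n_uu+n_vv+n_yy$, and count the initial
points of its crossings. Each $d^\tau$ contributes zero to these counts.
There are as many $a$'s as $b$'s, so $n_u=0$. There are eight corners, so
$n_v+2n_y=4$. Finally $n_v$ is the number of corners $(a,H)$ minus the
number of corners $(a,U)$, which up to sign is the alternating count of
the $a$'s in the word. It is $\pm2$ for $W_5$, $W_6$ and their reverses,
$\pm4$ for $W_8$, and $0$ otherwise. Lemma~\ref{words} now gives $\cV$.
Modulo the $d^\tau$, the cells of $X^0$ for $W_2$ have boundary $y$, and
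those for $W_8$ have boundaries $v$ and $y-v$. This gives $\cV^0$.
\end{proof}

\subsection{The fibre class}

Let $\phi\in H_1(X)$ be the class of a generic fibre. As a point moves
around a loop in $X$, the labels move by rigid motions. Their total angle
of rotation defines a homomorphism $\theta:H_1(X)\to\R$ with
$\theta(\phi)=2\pi$. In particular $\phi$ has infinite order.

Let $\Lambda$ be the group of chains $\sum z_ff$ with zero boundary in
$\cZ$ and all $z_f\in\Z$. Allowing $z_f\in\frac1{o(f)}\Z$ gives
$\Lambda^0=H_2(X^0)$. Consider the exact sequence of the pair
$(X,\Gamma\times S^1)$. Each solid torus contributes one relative class
in degree $2$, whose boundary is $\partial f$ plus a multiple of $\phi$,
and one in degree $3$, whose boundary is $(\partial f/o(f))\times\phi$.
Hence
\[
A:=H_1(X)/\Z\phi=\cZ/\langle\partial f\rangle,\qquad
H_1(X^0)=\cZ/\langle\partial f/o(f)\rangle,
\]
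and, as $\phi$ has infinite order, there is an exact sequence
\begin{equation}\label{H2}
0\to H_1(X^0)\xrightarrow{\ \times\phi\ }H_2(X)\to\Lambda\to0 .
\end{equation}
Its last map is induced by the projection $X\to X^0$, and so commutes
with $s$. These sequences are a homological counterpart of the spectral
sequences in \cite{BDHS} and \cite{Walton}.

\begin{lemma}\label{H1}
The group $H_1(X^0)$ is $\Z\oplus\Z_2$ if $m\le3$ and $\Z$ if $m\ge4$.
The map $s$ acts as the identity on it and on its image in \eqref{H2}.
The group $H_1(X)$ is $\Z^2\oplus\Z_2^2$ if $m=2$ and $\Z^2\oplus\Z_2$ if
$m\ge3$. Modulo torsion $s$ acts on it as the identity. On its torsion
subgroup $s$ is the identity if $k$ is odd and zero if $k$ is even.
\end{lemma}

\begin{proof}
In $A$ we have $d^\tau=0$ and $2y=0$. The flaps give
$c^\tau_a=c^\tau_b=:c^\tau$ and $2c^\tau=0$. The two tile relations then
amount to
\[
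c^H=2v+k(c^U+y),\qquad 4v=0 .
\]
Thus $A$ is the direct sum of cyclic groups generated by $u,v,c^U,y$, of
orders $\infty,4,2,2$, when $m=2$. When $m\ge3$ we have $y=2v$ and the
last summand is absent. To pass to $H_1(X^0)$ we kill $c^H$, $c^U$ and
$y$, hence $2v$, and also $v$ if $m\ge4$.

The map $\theta$ induces $\bar\theta:A\to\R/2\pi\Z$, and the torsion of
$H_1(X)$ maps isomorphically onto the torsion of $\ker\bar\theta$. The
loop $v$ turns a corner through $\alpha+\beta$, so
$\bar\theta(v)=\pm\pi/2$. Elements of order $2$ map into $\{0,\pi\}$. So
the torsion of $\ker\bar\theta$ is $\Z_2^2$ if $m=2$ and $\Z_2$ if
$m\ge3$.

Since $j$ is even, $\sigma^j$ preserves the letters of corners and the
types of rays. A dilated crossing can therefore be slid radially back to
a crossing with the same label. On the way it meets only cells whose
labels are determined by its two corners. Thus on the part of $X$ over
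the crossings, $s$ is equivariantly homotopic to the inclusion. This
proves every claim about $s$ except the last, and shows that $s$ fixes
$u,v,y\in A$.

The class $c^\tau$ is that of the exceptional fibre through the center of
a symmetric flap of type $\tau$. The center of a $U$-edge substitutes to
the center of an $H$-edge, and the center of an $H$-edge to the center of
a string of $\lambda^2$ $U$-edges. Now $\lambda^2\equiv k\bmod2$. If $k$
is odd, $s$ takes the center of a symmetric flap to the center of a
symmetric flap of the same type, so $s$ is the identity on $A$. If $k$ is
even, it takes the center to a vertex, and a loop over a vertex polygon
is homologous to one over its boundary. Then $m\ge3$ and
$s(A)\subset\langle u,v\rangle$. As $\bar\theta$ is injective on the
torsion of $\langle u,v\rangle$, $s$ kills the torsion of $H_1(X)$.
\end{proof}

\subsection{Two-cycles}

For a cycle $z\in\Lambda^0$, let $r,\ell,e_H,e_U$ be the coefficients of
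$R$, $L$ and the two mixed flaps. Let $\bar\Lambda$ and $\bar\Lambda^0$
be the images of $\Lambda$ and $\Lambda^0$ under
$z\mapsto(r,\ell,e_H,e_U)^T\in\Z^4$. Put
\begin{equation}\label{M}
M=\begin{pmatrix}
\lambda^2-k&k&0&0\\ k&\lambda^2-k&0&0\\ 0&0&0&1\\ \kappa&\kappa&\mu&0
\end{pmatrix}.
\end{equation}
Put $\rho=5$ if $m=2$, and for $m\ge3$ put
\begin{equation}\label{rho}
\rho=10+2\,[m\ge4]+4\,[m>2n]-2\,[\,n\mid m\text{ and }m\le n^2\,],
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise.

\begin{lemma}\label{cycles}
If $m\ge3$, then $\bar\Lambda^0=\Z^4$, and $\bar\Lambda$ is the
sublattice defined by
\begin{equation}\label{parity}
r\equiv\ell\equiv e_H,\qquad e_U\equiv kr \pmod 2 .
\end{equation}
If $m=2$, both lattices satisfy the further condition $r=\ell$, and no
other. The map $s$ acts on both by $M^j$. The kernels of
$\Lambda\to\bar\Lambda$ and $\Lambda^0\to\bar\Lambda^0$ have rank $\rho$,
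and $s$ is the identity on them.
\end{lemma}

\begin{proof}
By \eqref{bdy}, the $c^\tau_x$ cancel in $\partial z$ exactly when the
four symmetric flaps have coefficients
\begin{equation}\label{forced}
\frac{r-e_H}2,\qquad\frac{\ell-e_H}2,\qquad
\frac{kr-e_U}2,\qquad\frac{k\ell-e_U}2 .
\end{equation}
These are always allowed in $\Lambda^0$, and are allowed in $\Lambda$
exactly when \eqref{parity} holds. Modulo the $d^\tau$, the tiles and
flaps then have total boundary
\[
-2(r-\ell)v-\bigl(2\ell+(k-2)(r+\ell)\bigr)y .
\]
The chain can be completed by vertex polygons if and only if this lies in
$\cV^0$, respectively $\cV$. For $m\ge3$ it always lies in $\cV^0$, and
it lies in $\cV$ when $r-\ell$ is even. For $m=2$ it lies in either group
exactly when $r=\ell$.

The kernels consist of cycles supported on vertex polygons. Their rank is
the number of stars minus the rank of $\cV$, and this is $\rho$ by Lemmas
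\ref{words} and \ref{vertexrel}.

We compute $s_*z$ by counting preimages of a generic point near the
center of each $2$-cell. Near these preimages $s$ is an
orientation-preserving similarity. So $s_*$ replaces each cell by the sum
of the cells of which it is the parent. In particular it fixes vertex
polygons. We may count one substitution at a time, since the relations
\eqref{forced} say that the sides of the tiles match the sides of the
flaps, and substitution preserves this.

The first two rows of $M$ count tiles. Hypotenuses inside a supertile are
symmetric, so mixed $H$-edges come only from mixed $U$-edges. This is the
third row. Mixed $U$-edges have three sources.
\begin{itemize}
\item A tile gives $k^2-2k+(m-n)$ of them. The legs of the row tiles have
total length $k^2$. All but $2k$ of this lies inside $PFQ$ or $QFS$,
against rectangles. On the altitude, row tiles occupy the first $n$ units
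on one side and the first $m$ on the other.
\item A mixed $H$-edge gives $\lambda^2$, as its two sides are mirror
images.
\item A symmetric $H$-edge gives $2(m-n)$. Row tiles occupy
$[0,m]\cup[\lambda^2-n,\lambda^2]$ on one side and
$[0,n]\cup[\lambda^2-m,\lambda^2]$ on the other.
\end{itemize}
By \eqref{forced} the symmetric $H$-flaps have total coefficient
$(r+\ell)/2-e_H$. Adding up, the new value of $e_U$ is
$\kappa(r+\ell)+\mu e_H$.
\end{proof}

\subsection{The cohomology groups}

Define the torsion-free groups
\[
G=\dir\bigl(\Hom(\bar\Lambda,\Z),M^T\bigr),\qquad
G^0=\dir\bigl(\Hom(\bar\Lambda^0,\Z),M^T\bigr).
\]

\begin{theorem}\label{main}
For all integers $m>n\ge1$, the space $\Om=\Om_{m,n}$ has
$\check H^0(\Om)=\check H^0(\Om^0)=\check H^1(\Om^0)=\Z$,
$\check H^1(\Om)=\Z^2$, and
\begin{align*}
\check H^2(\Om)&\cong G\oplus\Z^{\rho+1}\oplus
\begin{cases}\Z_2^2& m=2,\\ \Z_2& m\ge3,\ m+n\text{ odd},\\
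0& m+n\text{ even},\end{cases}\\
\check H^3(\Om)\cong\check H^2(\Om^0)&\cong G^0\oplus\Z^{\rho}\oplus
\begin{cases}\Z_2& m\le3,\\ 0& m\ge4.\end{cases}
\end{align*}
The higher groups vanish. The determinant of $\sigma^*$ on
$\check H^2(\Om;\Q)$ has absolute value $\lambda^2\mu|\nu|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{limit}, the \Cech cohomology of $\Om$ is the direct limit
of $H^*(X)$ under $s^*$, and likewise for $\Om^0$. Both complexes are
connected, and degree $1$ follows from Lemma~\ref{H1}. In degree $2$ the
universal coefficient theorem gives
\[
0\to\dir\Ext(H_1(X),\Z)\to\check H^2(\Om)\to\dir\Hom(H_2(X),\Z)\to0 .
\]
By Lemma~\ref{H1}, the first term is the finite group in the statement.
It is the whole torsion subgroup, and a finite torsion subgroup is a
direct summand \cite[Theorem 8]{Kap}.

Let $N$ be the kernel of $H_2(X)\to\bar\Lambda$. By \eqref{H2} and Lemmas
\ref{H1} and \ref{cycles}, $N$ has rank $\rho+1$ and $s$ acts on it
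unipotently, hence bijectively. So there is an exact sequence
\[
0\to G\to\dir\Hom(H_2(X),\Z)\to\Z^{\rho+1}\to0,
\]
which splits because its last term is free. The same argument, with
$H_2(X^0)=\Lambda^0$, gives $\check H^2(\Om^0)$. The isomorphism
$\check H^3(\Om)\cong\check H^2(\Om^0)$ holds for every planar tiling of
finite local complexity up to rigid motion \cite[Theorem 2.1]{Walton}.

Finally, the determinant of $s^*$ is that of $M^j$ on $\bar\Lambda$. We
have $|\det M|=\lambda^2\mu|\nu|$. When $m=2$, restricting to $r=\ell$
removes only the eigenvalue $\nu=-1$.
\end{proof}

\noindent{\em Remark.} For $m\ge3$, $G^0$ is the group
$\bigcup_i\Z^4M^{-i}$ of rational row vectors. The functionals $r+\ell$
and $r-\ell$ are eigenvectors with eigenvalues $\lambda^2$ and $\nu$, and
$M^2$ multiplies $(\lambda^4-\mu)e_H-\kappa(r+\ell)$ by $\mu$. So $G$ and
$G^0$ contain $\Z[1/\lambda^2]\oplus\Z[1/\nu]\oplus\Z[1/\mu]^2$ with
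finite index.

\section{Example: The pinwheel}

For $(m,n)=(2,1)$ we use the coordinates $r,e_H,e_U$. Composition with
$M$ sends these functionals to $5r$, $e_U$ and $3e_H+10r$.

\begin{corollary}\label{pin}
The classical pinwheel space has $\check H^0=\Z$, $\check H^1=\Z^2$, and
$\check H^2$ and $\check H^3$ as in \eqref{new}. Even modulo torsion,
these last two groups are not isomorphic to those in \eqref{old}.
\end{corollary}

\begin{proof}
Put $f=11e_H-5r$ and $g=e_U-5e_H$. Composition with $M$ sends $f$ to
$5f+11g$ and $g$ to $-2f-5g$, so $M^2$ acts on their span as
multiplication by $3$. The lattice $\Hom(\bar\Lambda^0,\Z)$ has basis
$r,g,e_H$. The span of $r,g,f$ is invariant of index $11$, and $M$ is
invertible on the quotient because its determinant $-15$ is prime to
$11$. Hence
\[
G^0=\Z[1/3]\,g\oplus
\Bigl(\Z[1/5]\,r+\Z[1/3]\,f+\Z\,\frac{5r+f}{11}\Bigr).
\]
The map $(x,y)\mapsto(5xr+yf)/11$ identifies the group $E$ of \eqref{E}
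with the second summand.

The lattice $\Hom(\bar\Lambda,\Z)$ has basis $r$, $g/2$ and $(e_H-r)/2$,
and
\[
\frac{e_H-r}{2}=\frac{-25r+f/2}{11}+2r .
\]
The same argument, with $-25r$, $f/2$, $g/2$ in place of $5r$, $f$, $g$,
gives $G\cong\Z[1/3]\oplus E$. Theorem~\ref{main} now gives \eqref{new}.

Given a torsion-free group, divide it by the sum of its maximal
$3$-divisible and maximal $5$-divisible subgroups. For the torsion-free
parts of \eqref{old} the result is free. For those of \eqref{new} it
contains $E/(11\Z[1/5]\times11\Z[1/3])=\Z_{11}$.
\end{proof}

Both corrections have a geometric meaning. The space has six exceptional
fibres, two over the stars $W_2$ and four over symmetric flaps. They fall
into only three homology classes, corresponding to $y$, $c^H$ and $c^U$,
so their differences generate $\Z_2^2$ rather than $\Z_2^5$.

The prime $11$ comes from frequencies. The Perron eigenvector of $M$ is
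$(r,e_H,e_U)=(11,5,25)$, so there are $5/22$ mixed hypotenuses per tile.
Each produces two vertices with word $W_2$ and the same star, and there
is no other source of this word. That star therefore has frequency
$\frac{10}{22}\cdot\frac5{24}=\frac{25}{264}$ per tile. This agrees with
Moustafa's independent computation \cite{Moustafa} that the patch
frequencies of the pinwheel generate $\frac1{264}\Z[1/5]$.

\section{Homeomorphisms}

\subsection{An invariant}

In this subsection $\sigma$ is any planar substitution on polygonal tiles
that has finite local complexity up to rigid motion, expands by a
dilation of ratio $\lambda>1$, and acts as a homeomorphism of its space
$\Om$ of tilings in all orientations. We use three standard facts.

First, $\Om$ is locally the product of a totally disconnected set and an
open set of rigid motions. So each path starting at $T$ has the form
$\gamma(\xi)T$, where $\gamma$ is a continuous path of rigid motions
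starting at the identity.

Second, $\sigma^{-1}$ is local. If two tilings agree on a large enough
ball, their preimages agree near the origin up to a small motion, and
applying $\sigma$ shows that this motion is trivial. Translating and
iterating, for each $t$ there is a $C$ such that, for all $i$, the images
under $\sigma^{-i}$ of two tilings that agree on $B_{C\lambda^i}$ agree
on $B_t$.

Third, after replacing $\sigma$ by a power, $\Om=\inv(K,\sigma)$ for a
finite complex $K$. The projection $\varpi:\Om\to K$ is onto, and there
are $t_0,t_1>0$ such that tilings with the same image agree on $B_{t_0}$,
while tilings that agree on $B_{t_1}$ have the same image. One may take
the complex of collared tiles \cite[\S2]{ORS}. For the pinwheels one may
take $K=X$ and $\varpi=\pi\sigma^{-1}$.

Let $J$ be the image of $H^q(K;\Z)$ in $\check H^q(\Om;\Q)$. The groups
$J_i=(\sigma^*)^{-i}J$ increase, have the same finite rank, and together
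span. So $J$ is a lattice, and
\[
D_q=\bigl|\det\bigl(\sigma^*\mid\check H^q(\Om;\Q)\bigr)\bigr|
=[J_{i+1}:J_i]
\]
is a positive integer.

Let $\sigma'$ be a second such substitution, with primes marking its
data. Write $|g|$ for the sum of the rotation angle of a motion $g$ and
the distance it moves the origin. The next lemma adapts the argument of
\cite{Julien} to rigid motions.

\begin{lemma}\label{linear}
Let $h:\Om\to\Om'$ be a homeomorphism and let $\eta>0$. There is a
constant $C$ with the following property. If $t\ge1$ and $T_1,T_2$ agree
on $B_{Ct}$, then $h(T_1)$ and $g^{-1}h(T_2)$ agree on $B_t$ for some
rigid motion $g$ with $|g|<\eta$.
\end{lemma}

\begin{proof}
We may take $\eta$ so small that, for any $T_1',T_2'\in\Om'$, at most one
$g$ with $|g|\le\eta$ makes $gT_1'$ and $T_2'$ agree on $B_1$. By
uniqueness, $g$ then depends continuously on the pair. By uniform
continuity there is a $t_2$ such that this $g$ exists for the images of
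any two tilings that agree on $B_{t_2}$, and has $|g|<\eta$.

Let $|x|<t$. The preimage of the path $h(T_1)-\xi x$, $0\le\xi\le1$, has
the form $\gamma(\xi)T_1$. Since $h^{-1}$ is uniformly continuous, we can
cut this path into at most a constant times $t$ pieces, each lying in one
of finitely many small product neighborhoods. So
$|\gamma(\xi)^{-1}(0)|\le C_1t$, with $C_1$ depending only on $h$.

Take $C=C_1+t_2$. Then $\gamma(\xi)T_1$ and $\gamma(\xi)T_2$ agree on
$B_{t_2}$ for every $\xi$. Write
$h(\gamma(\xi)T_2)=\gamma'(\xi)h(T_2)$. This tiling agrees on $B_1$ with
$g(\xi)(h(T_1)-\xi x)$, where $g(\xi)$ is continuous and
$|g(\xi)|<\eta$. Hence the motion
\[
w\mapsto\gamma'(\xi)^{-1}g(\xi)(w-\xi x)
\]
carries the tiles of $h(T_1)$ containing $\xi x$ to tiles of $h(T_2)$.
Only countably many motions carry a tile of $h(T_1)$ to a tile of
$h(T_2)$, so this continuous family is constant and equals $g(0)$. As
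$g(0)$ does not depend on $x$, we may take $g=g(0)$.
\end{proof}

Write $v_p$ for the multiplicity of a prime $p$.

\begin{theorem}\label{rate}
If $\Om$ and $\Om'$ are homeomorphic, then for every $q$ and every prime
$p$,
\[
\frac{v_p(D_q)}{\log\lambda}=\frac{v_p(D'_q)}{\log\lambda'} .
\]
In particular, if $D_q>1$, then $c=\log\lambda'/\log\lambda$ is rational
and $D'_q=D_q^{\,c}$.
\end{theorem}

\begin{proof}
Passing to powers of $\sigma$ and $\sigma'$ changes neither side. Let
$h:\Om\to\Om'$ be a homeomorphism. Choose a finite open cover $\cU$ of
$K'$ on whose nerve every class of $H^q(K';\Z)$ is represented. Choose
$\eta<1$ such that each set $\{\varpi'(gT'):|g|<\eta\}$, $T'\in\Om'$,
lies in a member of $\cU$. Consider the maps
\[
\psi=\varpi'\sigma'^{-i}h:\Om\to K',\qquad
\chi=\varpi\sigma^{-l}:\Om\to K,\qquad l=\lceil ci\rceil+C_2 .
\]
They pull back integer cohomology onto $h^*J'_i$ and $J_l$.

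Two tilings $T_1,T_2$ in one fibre of $\chi$ agree on $B_{t_0\lambda^l}$,
and $\lambda^l\ge\lambda^{C_2}\lambda'^i$. Take $C_2$ large,
independently of $i$. By Lemma~\ref{linear} and the locality of
$\sigma'^{-1}$, the tilings $\sigma'^{-i}h(T_1)$ and
$\sigma'^{-i}g^{-1}h(T_2)$ then agree on $B_{t_1'+1}$ for some $g$ with
$|g|<\eta$. Commuting $g$ past $\sigma'^{-i}$ keeps its angle and shrinks
its translation. So $\psi$ maps each fibre of $\chi$ into a member of
$\cU$.

It follows that the open sets
$K\setminus\chi(\Om\setminus\psi^{-1}O)$, for $O\in\cU$, cover $K$, and
that their preimages under $\chi$ lie in the sets $\psi^{-1}O$. A cocycle
on the nerve of $\cU$ thus gives a cocycle on the nerve of this cover,
and the two pull back to the same class on $\Om$. Hence
$h^*J'_i\subset J_l$. Applying the same argument to $h^{-1}$, we find a
constant $C_3$ such that
\[
J_{l-C_3}\subset h^*J'_i\subset J_l
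\]
for all large $i$. The index $[J_l:h^*J'_i]$ therefore divides
$D_q^{C_3}$. It also equals $D_q^{\,l}(D'_q)^{-i}$ times a fixed positive
rational number. So $l\,v_p(D_q)-i\,v_p(D'_q)$ is bounded. Dividing by
$i$ and letting $i\to\infty$ gives $c\,v_p(D_q)=v_p(D'_q)$.
\end{proof}

\noindent{\em Remark.} For the substitutions of \cite{ORS}, the frequency
homomorphism constructed there shows that $\lambda^2$ is an eigenvalue of
$\sigma^*$ on the top cohomology. If $\lambda^2$ is an integer, then
$D_3>1$, and so $\lambda$ and $\lambda'$ have a common power. This
strengthens the conclusion of \cite[Theorem 1]{ORS} that $\lambda^2$ and
$\lambda'^2$ have the same prime factors. A result of the same kind for
factor maps of translation actions is due to Cortez and Durand \cite{CD}.

\subsection{Classification of the pinwheel spaces}

\begin{theorem}\label{classify}
Let $m>n\ge1$ and $m'>n'\ge1$. Then $\Om_{m,n}$ and $\Om_{m',n'}$ are
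homeomorphic if and only if $(m,n)=(m',n')$.
\end{theorem}

\begin{proof}
Suppose that the spaces are homeomorphic, with $\lambda'\ge\lambda$. By
Theorem~\ref{main}, $D_2=\lambda^2\mu|\nu|>1$. By Theorem~\ref{rate},
$\lambda'=\lambda^c$ and $D_2'=D_2^c$ for a rational number $c\ge1$. So
the numbers
\[
\omega=\frac{\mu|\nu|}{\lambda^4}<1,\qquad
\omega'=\frac{\mu'|\nu'|}{\lambda'^4}
\]
satisfy $\omega'=\omega^c\le\omega$.

Suppose $c>1$. After removing the square of $\gcd(m,n)$, the integer
$\lambda^2$ is at least $5$ and is divisible by neither $3$ nor $4$. So it
has a prime factor $p\ge5$. Since $\lambda'^2=(\lambda^2)^c$, the ratio
$\lambda'^2/\lambda^2$ is an integer divisible by $p$. Thus
$\lambda'\ge\sqrt5\,\lambda\ge5$, and
\[
\omega'=\Bigl(1-\frac{2(m'-n')}{\lambda'^2}\Bigr)
\Bigl(1-\frac{2(m'+n')}{\lambda'^2}\Bigr)
\ge1-\frac{4m'}{\lambda'^2}>1-\frac4{\lambda'} .
\]
If $m=2$, this gives $\omega'>1/5>3/25=\omega$. If $m\ge3$, then
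$k>\lambda$ gives
\[
\omega<1-\frac{2k}{\lambda^2}<1-\frac2\lambda
<1-\frac{4}{\sqrt5\,\lambda}<\omega' .
\]
Both contradict $\omega'\le\omega$.

So $c=1$, that is, $\lambda=\lambda'$ and $\mu|\nu|=\mu'|\nu'|$. If
$\lambda<4$, then $\lambda^2$ is $5$, $10$ or $13$, and determines
$(m,n)$. If $\lambda\ge4$, then $\nu$ and $\nu'$ are positive, and
$\mu\nu=\lambda^4-4(m+1)\lambda^2+8m^2$. Hence
\[
(m-m')\bigl(2(m+m')-\lambda^2\bigr)=0 .
\]
Since $2(m+m')<4\lambda\le\lambda^2$, we conclude that $m=m'$, and then
$n=n'$.
\end{proof}

\end{document}
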